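# Support Size Estimation: Exact Probabilities Do Not Help

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how many queries are needed to estimate the support size of a distribution on $[n]$ within a factor $1+\epsilon$, with error probability $\delta$. In the COND-EVAL model, an algorithm samples conditioned on any set it likes and is told the exact probabilities of both the set and the sample. We show that the query complexity is
$$\Theta\big(\min\{n,\ \log\log n+\epsilon^{-2}\log(1/\delta)\}\big),$$
the same as with plain conditional samples.

- The $\Omega(\log\log n)$ term improves the $\Omega(\log\log\log n)$ bound of Chakraborty, Kumar and Meel and, together with the second term, proves their conjecture. It holds even when all probabilities are multiples of $1/n$.
- The second term removes a factor $\log(1/\epsilon)$ from their bound and from their conjecture, and is optimal in $\delta$. It holds even when every nonzero probability is at least $1/n$.

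## 1 Introduction

Let $D$ be an unknown distribution on $[n]$, and let $s=|\mathrm{supp}(D)|$ be the number of elements with positive probability. An *$(\epsilon,\delta)$-estimator* outputs a number in $[s/(1+\epsilon),(1+\epsilon)s]$ with probability at least $1-\delta$. Its cost is the worst-case number of queries it makes.

With independent samples the problem makes sense only under a promise, and the standard one is that every nonzero probability is at least $1/n$. Even then, additive error $\epsilon n$ requires about $n/\log n$ samples [VV11, WY19].

The conditional sampling model COND [CFGM16, CRS15] is far stronger. It can test whether a set meets the support. Group testing algorithms [FJO+16, BBH+17] therefore give an estimator with $O(\log\log n+\epsilon^{-2}\log(1/\delta))$ queries in expectation.

Chakraborty, Kumar and Meel [CKM22] asked whether revealing probabilities helps further. In their model COND-PR, each sample comes with its probability. In COND-EVAL, the mass of the queried set is revealed too. For constant $\delta$ they obtained the lower bounds
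$$\Omega\Big(\log\log n+\frac1{\epsilon^2\log(1/\epsilon)}\Big)\ \text{ for COND-PR},\qquad \Omega\Big(\log\log\log n+\frac1{\epsilon^2\log(1/\epsilon)}\Big)\ \text{ for COND-EVAL}.$$
They conjectured that the first bound also holds for COND-EVAL, and asked whether the factor $\log(1/\epsilon)$ can be removed.

Doubly logarithmic lower bounds have since been proved for equivalence testing [CCK24] (up to lower-order factors) and for mass estimation [AFL25]. These concern COND, which reveals no probabilities. We know of no later improvement for COND-EVAL.

### 1.1 Our Contribution

We answer both questions, for all values of the parameters.

**Theorem 1.1.** *Let $n\ge5$, $\epsilon\in(0,1]$ and $\delta\in(0,1/3]$. In each of the models COND, COND-PR, SET-EVAL and COND-EVAL, the optimal cost of an $(\epsilon,\delta)$-estimator is*
$$\Theta\big(\min\{n,\ \log\log n+\epsilon^{-2}\log(1/\delta)\}\big).$$
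*The lower bound holds even under the promise that every nonzero probability is at least $1/n$ and is a rational number with $\mathrm{poly}(n)$ bits.*

Since $n$ queries always suffice, the conjecture of [CKM22] must be read with its bound capped at $n$. In that form it follows from Theorem 1.1. The hard instances for the doubly and triply logarithmic bounds in [CKM22] contain exponentially small probabilities, so those bounds did not cover the standard promise.

Our lower bound has two parts. Call $D$ *$n$-grained* if all its probabilities are multiples of $1/n$.

**Theorem 1.2.** *A $(1,1/3)$-estimator for $n$-grained distributions needs $\Omega(\log\log n)$ COND-EVAL queries.*

**Theorem 1.3.** *Under the promise of Theorem 1.1, an $(\epsilon,\delta)$-estimator needs $\Omega(\min\{n,\epsilon^{-2}\log(1/\delta)\})$ COND-EVAL queries.*

Section 6 gives tight bounds for three other problems treated in [CKM22]: additive estimation, estimation of the $L_2$ norm, and conditioning on sets of bounded size.

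### 1.2 Technical Overview

**The $\log\log n$ bound.** As in [CKM22], the support consists of the first $L$ of a sequence of layers with rapidly decreasing weights, and we track linear dependencies among the queries. Their analysis needs a laminar family of queries, which costs an exponential factor.

We look instead at the integer lattice generated by the columns of the query matrix. If layer $L$ does not substantially enlarge this lattice, its contribution to the answers can be absorbed into the randomness of earlier layers. A determinant argument shows that $t$ queries create at most $2t$ layers where the lattice does grow. The algorithm then does no better than a binary search with $2t$ comparisons.

**The $\epsilon^{-2}\log(1/\delta)$ bound.** We start from the two-party instance of [CKM22], in which the support is the union of the players' sets. Their protocol spends $\Theta(\log n)$ bits per query. We give the elements random weights in $[1,2)$ and measure information rather than communication.

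Our main lemma says that $t$ adaptive queries to $m$ such weights reveal only $O(t\log(8m/t))$ bits about the support. To prove it, we show that $5t$ elements of the support suffice as advice for predicting the whole transcript. An inequality of Hadar, Liu, Polyanskiy and Shayevitz [HLPS19] shows that $\Omega(m)$ bits must be revealed when $m\approx\epsilon^{-2}\log(1/\delta)$. Hence $t=\Omega(m)$.

### 1.3 Conclusion

Exact probabilities change the complexity of support size estimation by at most a constant factor. One refinement remains open. Theorem 1.3 cannot be extended to $n$-grained distributions, because coin-weighing algorithms recover such a distribution with $O(n/\log n)$ SET-EVAL queries [GK00, Bsh09]. We do not determine the optimal dependence on $\epsilon$ at such low precision.

## 2 Preliminaries

**Notation.** We write $\log$ for $\log_2$ and measure information in nats. For a matrix $A$, $A_i$ is its $i$th column, $A_B$ is the submatrix with columns in $B$, and $\mathcal L(B)$ is the lattice of integer combinations of those columns. The determinant of a lattice is its covolume within its span. Unmarked norms are Euclidean.

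**Access models.** A query is a set $S\subseteq[n]$.

- COND reports failure if $D(S)=0$. Otherwise it returns $i\in S$ with probability $D(i)/D(S)$.
- COND-PR also returns $D(i)$.
- COND-EVAL also returns $D(i)$ and $D(S)$.
- SET-EVAL returns only $D(S)$.

COND-EVAL simulates the other three, and all four can test whether $D(S)>0$. For $n\ge5$ an estimator must distinguish a point mass from the uniform distribution, so it makes at least one query. We may therefore assume that $n$ is large in the lower bounds.

**Lattices.** Both lower bounds use the following lemma.

**Lemma 2.1.** *Let $A$ have at most $t$ rows and entries in $\{0,\dots,M\}$. Let $Z\ge tM$ be a positive integer and $\Delta=Z!$. For any chain of column sets $B_0\subseteq B_1\subseteq\cdots$, at most $2t$ indices $j$ satisfy $\Delta\mathcal L(B_j)\not\subseteq\mathcal L(B_{j-1})$.*

*Proof.* Start from the zero lattice, of determinant 1, and add the columns one at a time along the chain. For each index $j$ as in the statement, add first a column with $\Delta A_i\notin\mathcal L(B_{j-1})$, and call that column special. The determinant is always at least 1, because the lattice consists of integer vectors.

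A column outside the current span multiplies the determinant by its distance from the span, which is at most $\sqrt t\,M\le Z$. This happens $d\le t$ times.

A column inside the span divides the determinant by its order modulo the current lattice. For a special column this order does not divide $Z!$, so it exceeds $Z$. Hence at most $d$ special columns lie inside the span, and there are at most $2d$ special columns in all. ∎

**Information.** Suppose $\Pi$ has law $P_B$ given $B$. Comparing each $P_B$ with the distribution proportional to $\max_BP_B$, as in Shtarkov [Sht87], gives
$$I(B;\Pi)\le\ln\sum_\pi\max_BP_B(\pi).\tag{1}$$

In a *protocol*, $p$ parties with inputs $X=(X_1,\dots,X_p)$ take turns writing on a blackboard. Each message is a randomized function of the writer's input and the board. Private random variables that persist between turns are allowed, since a party can redraw them conditioned on its input and its earlier messages. All inputs and messages here range over finite sets.

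Let $\Pi$ be the final board. Let $P_\Pi$ be its law when $X\sim\mu$, and $\bar P_\Pi$ its law when $X\sim\bar\mu$, the product of the marginals of $\mu$. Mutual information is taken under $\mu$.

**Proposition 2.2.**

*(a) $\mathrm{KL}(P_\Pi\|\bar P_\Pi)\le(p-1)\,I(X;\Pi)$.*

*(b) ([HLPS19], see Remark 3 there.) Let $p=2$ and $X_1,X_2\in\{0,1\}^m$. Suppose the $m$ coordinate pairs are independent, and each consists of two uniform bits that agree with probability $(1+\rho)/2$. Then $\mathrm{KL}(P_\Pi\|\bar P_\Pi)\le\rho^2I(X;\Pi)$.*

Part (b) rests on a strong data processing inequality of Liu, Cuff and Verdú. In [HLPS19] it is proved for the larger divergence between the two laws of $(X_1,\Pi)$. Part (a) is a multiparty form of one step in that proof.

*Proof of (a).* We have $\Pr[\pi\mid X]=\prod_jf_j(\pi,X_j)$ for some functions $f_j\ge0$. So $\bar P_\Pi(\pi)=\prod_j\bar f_j(\pi)$, where $\bar f_j(\pi)=\mathbb Ef_j(\pi,X_j)$. Therefore
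$$\mathrm{KL}(P_\Pi\|\bar P_\Pi)+I(X;\Pi)=\sum_j\mathbb E\ln\frac{f_j(\Pi,X_j)}{\bar f_j(\Pi)}.$$
For fixed $\pi$, the ratio is a probability density with respect to the law of $X_j$. By Gibbs' inequality, the $j$th term is at most $I(X_j;\Pi)\le I(X;\Pi)$. ∎

## 3 An $\Omega(\log\log n)$ Lower Bound

We prove Theorem 1.2. Put
$$h=\lfloor(\log n)^{1/3}\rfloor,\quad t=\lfloor\tfrac14\log h\rfloor,\quad\Delta=t!,\quad K=200^h,\quad\omega_\ell=\Delta^hK^{h-\ell}.$$
Fix disjoint *layers* $V_1,\dots,V_h\subseteq[n-1]$ with $|V_\ell|=5^\ell$. Their union $V$ has size $v\le2\cdot5^h$.

Independently for each $i\in V_\ell$, let $x_i$ be a uniformly random multiple of $\Delta^\ell$ in $[\omega_\ell,2\omega_\ell)$. For $L\in[h]$, let $x^L$ agree with $x$ on the first $L$ layers and vanish elsewhere.

Since $\|x\|_1\le2v\omega_1=2^{O(h^2)}<n$, we can define an $n$-grained distribution by
$$D_L(i)=x^L_i/n\quad(i<n),\qquad D_L(n)=1-\|x^L\|_1/n.$$
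Its support size is $1+5+\dots+5^L$. Consecutive sizes differ by a factor greater than 5, so a factor-2 estimate determines $L$. We choose $L$ uniformly at random.

### 3.1 Lower bound for sum queries

A *sum query* $S\subseteq V$ returns $\sum_{i\in S}x^L_i$.

**Lemma 3.1.** *A deterministic algorithm making $t$ sum queries finds $L$ with probability at most $2\cdot4^t/h=o(1)$.*

A transcript $\pi$ of length $k\le t$ consists of a 0/1 matrix $A$, whose $k$ rows are the queries, and a vector $y$ of answers. Its probability given $L$ is $P_L(\pi)=\Pr[Ax^L=y]$. Define
$$J(\pi)=\{1\}\cup\{L\ge2:\ \Delta\mathcal L(V_{\le L})\not\subseteq\mathcal L(V_{<L})\}.$$
By Lemma 2.1, $|J(\pi)|\le2t+1$. Adding a row can only enlarge $J(\pi)$, because an inclusion of lattices survives the deletion of a coordinate.

Let $\eta=4v^3\Delta/K=2^{-\Omega(h)}$.

**Claim 3.2.** *For each $k\le t$ and $L\ge2$, summing over transcripts of length $k$,*
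$$\sum_{\pi:\ L\notin J(\pi)}\big(P_L(\pi)-P_{L-1}(\pi)\big)_+\le\eta.$$

*Proof.* Fix $\pi$ with $L\notin J(\pi)$. For each $i\in V_L$ there are integers $c_{ij}$ with $\Delta A_i=\sum_{j\in V_{<L}}c_{ij}A_j$.

We may take $|c_{ij}|\le v\Delta^2$. To see this, choose $G\subseteq V_{<L}$ whose columns form a basis for the span of $A_{V_{<L}}$, and let $\nu$ be a nonzero maximal minor of $A_G$. All minors of $A$ have absolute value at most $t!=\Delta$. By Cramer's rule, every column in $V_{\le L}$ is a combination of the columns in $G$, with coefficients in $\nu^{-1}\mathbb Z\cap[-\Delta,\Delta]$. So we can reduce $c_{ij}$ modulo $\nu$ for $j\notin G$. The remaining coefficients then have absolute value at most $\Delta^2+(v-1)\Delta^2$.

Define a vector $x'$, supported on $V_{<L}$, by
$$x'_j=x_j+\sum_{i\in V_L}c_{ij}x_i/\Delta.$$
Then $Ax'=Ax^L$. Each shift $x'_j-x_j$ depends only on the weights in $V_L$. It is a multiple of $\Delta^{L-1}$, and its absolute value is at most $\theta=2v^2\Delta\omega_L$.

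Let $E$ be the event that $x_j\notin[\omega_\ell+\theta,2\omega_\ell-\theta)$ for some $\ell<L$ and $j\in V_\ell$. This event does not depend on $\pi$, and $\Pr[E]\le v\cdot2\theta/\omega_{L-1}=\eta$.

Outside $E$, the vector $x'$ is a possible value of $x^{L-1}$. For fixed weights in $V_L$, the map $x^{L-1}\mapsto x'$ is a translation, and $x^{L-1}$ is uniformly distributed. Hence
$$P_L(\pi)\le P_{L-1}(\pi)+\Pr[E\text{ and }Ax^L=y].$$
The events $Ax^L=y$ are disjoint for different $\pi$, so summing proves the claim. ∎

*Proof of Lemma 3.1.* Put
$$F(\pi)=\sum_{L\in J(\pi)}P_L(\pi),\qquad\mathrm{err}(\pi)=\sum_{L\notin J(\pi)}\big(P_L(\pi)-P_{L-1}(\pi)\big)_+.$$
Telescoping from $L$ down to the nearest element of $J(\pi)$ gives
$$P_L(\pi)\le F(\pi)+\mathrm{err}(\pi)\quad\text{for every }L.\tag{2}$$
Let $\Psi_k=\sum_\pi2^{1-|J(\pi)|}F(\pi)$, summed over transcripts of length $k$. Then $\Psi_0=1$.

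All one-step extensions of $\pi$ have the same matrix, and hence the same set $J'\supseteq J(\pi)$. Let $e=|J'\setminus J(\pi)|$. By (2) and $1+e\le2^e$, their total contribution to $\Psi_{k+1}$ is
$$2^{1-|J'|}\sum_{L\in J'}P_L(\pi)\le2^{1-|J(\pi)|-e}\big((1+e)F(\pi)+e\,\mathrm{err}(\pi)\big)\le2^{1-|J(\pi)|}F(\pi)+\mathrm{err}(\pi).$$
Claim 3.2 now gives $\Psi_{k+1}\le\Psi_k+h\eta$. Using (2) once more, for transcripts of length $t$,
$$\sum_\pi\max_LP_L(\pi)\le4^t\Psi_t+h\eta\le4^t(1+th\eta)+h\eta\le2\cdot4^t.$$
The success probability is at most $1/h$ times the left-hand side. ∎

### 3.2 Extending the bound to COND-EVAL

*Proof of Theorem 1.2.* Suppose an estimator makes $q\le t/12$ queries. We simulate it with sum queries. An initial query to $V$ gives $D_L(n)$.

Given a COND-EVAL query $S$, the sum query $S\cap V$ gives $D_L(S)$. We report failure if this is zero. If $n\in S$, we return $n$ with probability $D_L(n)/D_L(S)$.

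In the remaining case $S\cap V$ has positive mass, so the first layer $V_\ell$ that meets $S$ has $\ell\le L$. Pick $i\in S\cap V_\ell$ uniformly, query $\{i\}$, and accept $i$ with probability $x_i/(2\omega_\ell)\ge1/2$. Repeat until some $i$ is accepted. This yields a sample conditioned on $S\cap V_\ell$, together with its probability. Later layers carry at most a $2v/K$ fraction of the mass of $S\cap V$, so the answer is within total variation distance $2v/K$ of the correct one.

The simulation makes at most $1+3q\le t/3$ sum queries in expectation. Stop it after $t$ queries. By Markov's inequality it still finds $L$ with probability at least $2/3-1/3-2vq/K=1/3-o(1)$. Fixing its coins contradicts Lemma 3.1. Thus $q>t/12=\Omega(\log\log n)$. ∎

## 4 An $\Omega(\epsilon^{-2}\log(1/\delta))$ Lower Bound

Fix positive integers $m$ and $M$. A *vector query* to a nonnegative vector $x\in\mathbb R^m$ is a vector $a\in\{0,\dots,M\}^m$. The answer is $y=\langle a,x\rangle$ and, if $y>0$, an index $i$ drawn with probability $a_ix_i/y$.

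Put
$$\Delta=(mM)!,\qquad N=(mM)^m,\qquad g_i=\Delta^{i-m}/N\quad(i\in[m]).$$
For $B\subseteq[m]$, let $x^B$ vanish outside $B$. For $i\in B$, let its coordinates be independent and uniform on $g_i\mathbb Z\cap[1,2)$.

**Lemma 4.1.** *Consider a deterministic algorithm making $t$ vector queries, where $1\le t\le m$. Let $P_B$ be the law of its transcript on $x^B$. Then*
$$\sum_\pi\max_{B\subseteq[m]}P_B(\pi)\le(8m/t)^{6t}.$$

We first derive Theorem 1.3, and prove the lemma in Section 4.2.

### 4.1 Reduction to communication

Let $p$ parties hold sets $X_1,\dots,X_p\subseteq[m]$, and let $b\ge1$ be an integer with $2pmb\le n$. Use the construction above in dimension $pm$, with $M=b$ and with $B$ the disjoint union of the $X_j$. Write $x^B=(u^1,\dots,u^p)$. Party $j$ can draw $u^j$ privately from $X_j$.

Let $x=u^1+\dots+u^p$. Assign to each $i\in[m]$ its own block of $b$ elements of $[n]$. Let $D$ give probability $x_i/(b\|x\|_1)$ to each element of block $i$. Then
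$$|\mathrm{supp}(D)|=b\,|X_1\cup\dots\cup X_p|.$$
The nonzero entries of $x$ lie in $[1,2p)$, so every nonzero probability is at least $1/n$. The probabilities are rational with $\mathrm{poly}(n)$ bits, since $\Delta\le n!$ and $N\le n^n$. If $x=0$, we count the outcome as an error.

We use two input laws $\mu$, each with a constant $\kappa$.

1. $p=2$, the sets are $\rho$-correlated as in Proposition 2.2(b), and $\kappa=\rho^2$.
2. $p=16$, all parties hold the same set, which contains each element independently with probability $1/8$, and $\kappa=15$.

**Lemma 4.2.** *Let $\delta\le1/3$ and $\kappa m\le C\ln(1/\delta)$. Suppose an algorithm making $q\ge1$ COND-EVAL queries to $D$ distinguishes $\mu$ from $\bar\mu$, with error at most $6\delta/5$ in each case. Then $q\ge cm$, where $c>0$ depends only on $C$.*

*Proof.* The parties can simulate a vector query $a$ to $x$. Each announces the answer to $a$ for its own vector $u^j$. Public coins then select party $j$ with probability $\langle a,u^j\rangle/\langle a,x\rangle$, and that party's index is used.

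One initial vector query gives $\|x\|_1$. A COND-EVAL query $S$ then takes two vector queries. The first sets $a_i$ to the number of elements of $S$ in block $i$. It gives $D(S)$ and the block of the sample, and public coins pick an element of $S$ in that block. The second gives the probability of that element.

For fixed public coins, the board $\Pi$ is the transcript of a deterministic algorithm making $t=p(2q+1)\le48q$ vector queries to $x^B$. We are done if $t>pm$. Otherwise Proposition 2.2, (1) and Lemma 4.1 give
$$\mathrm{KL}(P_\Pi\|\bar P_\Pi)\le6\kappa t\ln(8pm/t).$$
By data processing and convexity, the same bound holds for the divergence between the two laws of the algorithm's output.

With $\delta'=6\delta/5\le2/5$, that divergence is at least
$$(1-2\delta')\ln\frac{1-\delta'}{\delta'}\ge\frac15\ln\frac1{2\delta}\ge\frac1{15}\ln\frac1\delta.$$
Hence $(t/m)\ln(8pm/t)\ge1/(90C)$, which bounds $t/m$ away from zero. ∎

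*Proof of Theorem 1.3.* Put $\rho=\min\{20\epsilon,1\}$, $m=\lceil400\rho^{-2}\ln(1/\delta)\rceil$ and $b=1$. If $32m>n$, increase $\epsilon$ and $\delta$ until $m=\lfloor n/32\rfloor$. This is possible for large $n$ and only makes the problem easier. So we may assume $32m\le n$, and it suffices to prove a lower bound of $\Omega(m)$.

Under any of our laws, the support size is a sum of $m$ independent bits. By Hoeffding's inequality it is within $\rho m/16$ of its mean, except with probability
$$2e^{-\rho^2m/128}\le2\delta^{25/8}\le\delta/5.$$

If $\epsilon\le1/20$, use the first law. The means are $(3-\rho)m/4$ under $\mu$ and $3m/4$ under $\bar\mu$. Outside the exceptional events, the support sizes differ by a factor of at least
$$\frac{12-\rho}{12-3\rho}\ge1+\frac\rho6>(1+\epsilon)^2.$$

If $\epsilon>1/20$, then $\rho=1$ and we use the second law. The means are $m/8$ and $(1-(7/8)^{16})m>0.88m$. Outside the exceptional events, the support sizes differ by a factor greater than $4\ge(1+\epsilon)^2$.

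In both cases an $(\epsilon,\delta)$-estimator distinguishes $\mu$ from $\bar\mu$ with error at most $6\delta/5$, and $\kappa m=O(\ln(1/\delta))$. Lemma 4.2 applies. ∎

### 4.2 Proof of Lemma 4.1

For each $T\subseteq[m]$ we define a *predictor*, which answers queries at random knowing only $T$. Let $Q_T(\pi)$ be the probability that it produces $\pi$. We will show that for every $B$ and $\pi$, some $T$ with $|T|\le5t$ satisfies
$$P_B(\pi)\le\big(6e^2(3\sqrt2)^5\,m/t\big)^t\,Q_T(\pi).\tag{3}$$
The number of such sets $T$ is at most $(m/t)^{5t}(1+t/m)^m\le(m/t)^{5t}e^t$. Since $6e^3(3\sqrt2)^5<8^6$, summing (3) over $\pi$ and $T$ proves the lemma.

Let $\Gamma_T$ be the lattice of vectors supported on $T$ whose $i$th coordinate lies in $g_i\mathbb Z$. Note that $g_m=1/N$ is a multiple of every $g_i$. Also, every minor of a query matrix has absolute value at most $N$.

**The predictor.** Call a query *new* if its restriction to $T$ is not a linear combination of the restrictions of earlier queries. If a query is not new, write its restriction as a combination of those of the earlier new queries. The predictor answers with the same combination of their answers.

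Number the new queries $1,2,\dots$. Apply Gram–Schmidt to them using the inner product on $T$, carrying out the row operations on all $m$ coordinates. This gives vectors $r^1,r^2,\ldots\in\mathbb R^m$ whose restrictions to $T$ are orthonormal. The same operations turn the answers into numbers $z_1,z_2,\dots$. Given the past, choosing the $k$th new answer is equivalent to choosing $z_k$.

Let $\Lambda_k\subset\mathbb R^k$ be the image of $\Gamma_T$ under the matrix with rows $r^1,\dots,r^k$. It is a full-rank lattice, being an invertible linear image of a rational one. Given $(z_1,\dots,z_{k-1})\in\Lambda_{k-1}$, the values $z_k$ with $(z_1,\dots,z_k)\in\Lambda_k$ form a coset of $\gamma_k\mathbb Z$, where $\gamma_k=\det\Lambda_k/\det\Lambda_{k-1}$.

We have $\gamma_k\le1$. Indeed, take $k$ columns in $T$ on which the first $k$ new queries form a nonsingular matrix. Let $u\in\Gamma_T$ be $g_m$ times the vector of cofactors of its last row. Then $\|u\|\le\sqrt k\,(mM)^{k-1}/N\le1$. The vector $u$ is orthogonal to $r^1,\dots,r^{k-1}$, and $0<|\langle r^k,u\rangle|\le1$.

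Next define
$$U_k=\Big\{i\in[m]:\ \sum_{j\le k}(r^j_i)^2\le1\Big\},$$
and let $v^k$ be $r^k$ with the coordinates outside $U_k$ set to zero. The sets $U_k$ decrease with $k$, so each coordinate contributes at most 1 to the sum
$$\sum_k\|v^k\|^2\le m.\tag{4}$$
Orthonormality gives $T\subseteq U_k$, so the $v^k$ are linearly independent. Let $\hat x^{k}$ be the minimum-norm solution of the equations $\langle v^j,\hat x\rangle=z_j$ for $j\le k$, with $\hat x^0=0$. Put $\hat z_k=\langle v^k,\hat x^{k-1}\rangle$, which depends only on the past and the current query.

The predictor draws $z_k$ from its coset with probability proportional to $\exp(-|z_k-\hat z_k|\,t/m)$. The normalizing sum is at most
$$1+\frac{2m}{t\gamma_k}\le\frac{3m}{t\gamma_k}.\tag{5}$$
Whenever its answer to a query $a$ is positive, it also returns an index $i\in T$ with probability $a_i/\sum_{j\in T}a_j$. It aborts if any instruction is undefined. Thus $\sum_\pi Q_T(\pi)\le1$.

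**Choosing the advice.** Fix $B$ and $\pi$ with $P_B(\pi)>0$, and let $A$ be the query matrix of $\pi$. We take $T=T_0\cup T_1\cup T_2\subseteq B$, where $T_2$ is the set of at most $t$ sampled indices and $T_0,T_1$ are given by the next claim. Sets like $T_1$ are known as volumetric spanners [HKM13]. The determinant argument for them is also known (see [BMV23]), and we include it for completeness.

**Claim 4.3.** *There are $T_0,T_1\subseteq B$, each of size at most $2t$, such that*

*(i) $A\Gamma_{T_0}=A\Gamma_B$;*

*(ii) for every $i\in B$ there is a vector $c$ with $A_i=A_{T_1}c$ and $\|c\|\le1$.*

*Proof.* (i) Let $T_0$ be the set of $i\in B$ with $\Delta A_i\notin\mathcal L(B\cap[i-1])$. By Lemma 2.1, $|T_0|\le2t$. For $j<i$, the number $g_i/\Delta$ is a multiple of $g_j$. So $g_iA_i\in A\Gamma_{B\cap[i-1]}$ for every $i\in B\setminus T_0$. Induction on $i$ gives (i).

(ii) Identify the span of $A_B$ with $\mathbb R^d$. If $d=0$, take $T_1=\emptyset$, and if $|B|\le2d$, take $T_1=B$. Otherwise choose $T_1$ of size $2d$ to maximize $\det H$, where $H=\sum_{j\in T_1}A_jA_j^\top$.

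Let $i\in B\setminus T_1$ and $H'=H+A_iA_i^\top$. The $2d+1$ numbers $A_j^\top H'^{-1}A_j$, for $j\in T_1\cup\{i\}$, sum to $d$. So one of them is below $1/2$, and deleting that column leaves determinant at least $\frac12\det H'$. By maximality,
$$1+A_i^\top H^{-1}A_i=\det H'/\det H\le2.$$
Take $c=A_{T_1}^\top H^{-1}A_i$, for which $\|c\|^2=A_i^\top H^{-1}A_i\le1$. For $i\in T_1$, take a unit coordinate vector. ∎

Suppose $\pi$ has $d$ new queries with respect to this $T$. Let $R$ be the matrix with rows $r^1,\dots,r^d$, and put $\Lambda=\Lambda_d$ and $z=(z_1,\dots,z_d)$. Let $\sigma$ be the product of the probabilities with which the predictor picks the sampled indices of $\pi$.

**Claim 4.4.** $Q_T(\pi)\ge(t/3m)^t\,e^{-2t}\,\sigma\det\Lambda$.

*Proof.* Let $x$ be a value of $x^B$ consistent with $\pi$. Then $z=Rx$.

By Claim 4.3(ii), any linear relation among the queries on $T$ also holds on $B$. So the predictor answers correctly every query that is not new. By Claim 4.3(i), $z\in R\Gamma_B=\Lambda$, so each $z_k$ lies in the coset from which the predictor draws.

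For $i\in B$, Claim 4.3(ii) gives $R_i=R_Tc$ with $\|c\|\le1$. The rows of $R_T$ are orthonormal, so $\|R_i\|\le1$. Hence $B\subseteq U_k$ and $z_k=\langle v^k,x\rangle$ for every $k$.

It follows that $\hat x^k$ is the orthogonal projection of $x$ onto the span of $v^1,\dots,v^k$. The increments $\hat x^k-\hat x^{k-1}$ are therefore orthogonal. By Cauchy–Schwarz and (4),
$$\sum_k|z_k-\hat z_k|=\sum_k\big|\langle v^k,\hat x^k-\hat x^{k-1}\rangle\big|\le\sqrt m\,\|x\|\le2m.$$
The claim follows from (5), $\prod_k\gamma_k=\det\Lambda$ and $d\le t$. ∎

**Claim 4.5.** $P_B(\pi)\le2^t(3\sqrt2)^{5t}\,\sigma\det\Lambda$.

*Proof.* For every value $x$ of $x^B$ and every query $a$ with a positive answer in $\pi$,
$$\frac{a_ix_i}{\langle a,x\rangle}\le\frac{2a_i}{\sum_{j\in T}a_j},$$
because $T\subseteq B$. So $P_B(\pi)\le2^t\sigma\Pr[Rx^B=z]$, and it remains to show that $\Pr[Rx^B=z]\le(3\sqrt2)^{|T|}\det\Lambda$. This is trivial if $d=0$.

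Condition on the coordinates outside $T$. The probability becomes $|\mathcal S|\prod_{i\in T}g_i$, where for some vector $z'$,
$$\mathcal S=\{u\in\Gamma_T\cap[1,2)^T:\ Ru=z'\}.$$
By Cauchy–Binet, the squares of the maximal minors of $R_T$ sum to 1. So some $G\subseteq T$ of size $d$ has $|\det R_G|\ge2^{-|T|/2}$. The sublattice $\Lambda'=g_mR_G\mathbb Z^G$ of $\Lambda$ has index $g_m^d|\det R_G|/\det\Lambda$.

Let $A'$ be the matrix of new queries, and put $\tau=g_m|\det A'_G|\in(0,1]$. The matrix $R$ arises from $A'$ by invertible row operations, so Cramer's rule gives $\tau R_i\in\Lambda'$ for every $i$. Also, $\tau$ is a multiple of every $g_i$. Reducing coordinates modulo $\tau$, we see that each coset of $\Lambda'$ in $\Lambda$ contains a point $R\zeta$ with $\zeta\in\Gamma_T\cap[0,1)^T$. Fix one such $\zeta$ for each coset.

Consider the sums $u+\zeta+\xi$, where $u\in\mathcal S$, $\zeta$ is one of these representatives, and $\xi$ is one of the $g_m^{-d}$ points of $(g_m\mathbb Z\cap[0,1))^G$. These sums are distinct. Indeed, a sum determines $R\zeta+R\xi$, whose coset determines $\zeta$, and then $\xi$ and $u$ are determined in turn.

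All the sums lie in $\Gamma_T\cap[1,4)^T$. Counting them gives
$$|\mathcal S|\cdot\frac{|\det R_G|}{\det\Lambda}\le\prod_{i\in T}\frac3{g_i}.$$
Together with the bound on $|\det R_G|$, this proves the claim. ∎

Claims 4.4 and 4.5 give (3), and Lemma 4.1 follows. ∎

## 5 The Matching Upper Bound

Testing all singletons finds the support with $n$ queries. The other upper bound is known in expectation [FJO+16, BBH+17]. We need it in the worst case, so we give a short proof. It uses a random walk to correct errors, as in noisy binary search [FRPU94].

**Proposition 5.1.** *There is an $(\epsilon,\delta)$-estimator that makes $O(\log\log n+\epsilon^{-2}\log(1/\delta))$ tests of the form "is $D(S)>0$?".*

*Proof.* Let $s=|\mathrm{supp}(D)|$ and $j^*=\log s$. A test at *level* $j\in\mathbb Z$ puts each element in $S$ independently with probability $1-\exp(-2^{-j})$. It is negative with probability $\exp(-2^{j^*-j})$.

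Call a test *misleading* if it is positive with $j>j^*$, or negative with $j<j^*$. This has probability at most $2^{-|j-j^*|}$.

*Phase 1.* Run binary search on the levels $0,\dots,\lceil\log n\rceil$, moving up after a positive test and down after a negative one. This takes $O(\log\log n)$ tests and uses no level twice. Let $d=\log(12/\delta)$. With probability at least $1-\delta/3$, no test at distance at least $d$ from $j^*$ is misleading. In that case the search ends within $d+1$ of $j^*$.

*Phase 2.* From there, walk for $\tau=\lceil C\log(1/\delta)\rceil$ steps, where $C$ is a large constant. Each step makes one test and moves up by one if it is positive, and down by one otherwise. Call a step *bad* if it starts at distance at least 3 from $j^*$ and its test is misleading. Given the past, a step is bad with probability at most $1/8$. By Azuma's inequality, at most $\tau/5$ steps are bad, except with probability $\delta/3$.

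The potential $(|j-j^*|-4)_+$ increases only in bad steps, and then by at most 1. It drops by 1 in every other step that starts at distance at least 5. So at most $2\tau/5+d+1<\tau/2$ steps start at distance at least 5. A median $j$ of the starting levels therefore satisfies $|j-j^*|<5$.

*Phase 3.* Now $\lambda=s2^{-j}\in[1/32,32]$. By Hoeffding's inequality, $O(\epsilon^{-2}\log(1/\delta))$ tests at level $j$ estimate $e^{-\lambda}$ within a small constant times $\epsilon$, except with probability $\delta/3$. This gives $\lambda$, and hence $s$, within a factor $1+\epsilon$. ∎

Theorem 1.1 follows from Theorems 1.2 and 1.3 and Proposition 5.1.

## 6 Further Consequences

### Additive error and the $L_2$ norm

**Corollary 6.1.** *There is $\epsilon_0>0$ such that, for $n\ge5$, $\epsilon\le\epsilon_0$ and $\delta\le1/3$, each of the following tasks has complexity $\Theta(\min\{n,\epsilon^{-2}\log(1/\delta)\})$ in SET-EVAL and in COND-EVAL:*

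*(a) estimating the support size within $\pm\epsilon n$;*

*(b) estimating $\sum_iD(i)^2$ within a factor $1+\epsilon$.*

*Proof.* Both tasks can be solved with $n$ singleton queries. For the other upper bound, test uniformly random singletons in (a). In (b), take the median of $O(\log(1/\delta))$ runs of the $O(\epsilon^{-2})$-query SET-EVAL algorithm of [CKM22, Section 5].

For the lower bounds, use the first law of Section 4.1 with $\rho=\epsilon/\epsilon_0$ and $m=\lceil C\rho^{-2}\ln(1/\delta)\rceil$, where $C$ is a large constant. As before, we may assume $4m\le n$.

(a) Take $b=\lfloor n/4m\rfloor$. Outside events of probability $\delta/5$, the support sizes under $\mu$ and $\bar\mu$ differ by at least $b\rho m/8\ge\rho n/64$. This exceeds $2\epsilon n$ when $\epsilon_0<1/128$.

(b) Take $b=1$, so that $\sum_iD(i)^2=\|x\|^2/\|x\|_1^2$. Each of $\|x\|^2$ and $\|x\|_1$ is a sum of $m$ independent terms in $[0,16]$, with mean at least $m$. The mean of $\|x\|_1$ is the same under both laws. The mean of $\|x\|^2$ is larger under $\mu$ by at least $\rho m/2$. Except with probability $\delta/5$, both sums are within $\rho m/1000$ of their means. The values of $\sum_iD(i)^2$ then differ by a factor $1+\Omega(\rho)$, which exceeds $(1+\epsilon)^2$ when $\epsilon_0$ is small.

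In both cases Lemma 4.2 applies. ∎

### Bounded-set conditioning

Suppose the algorithm may draw ordinary samples, but may condition only on sets of size at most $k$. For this model, [CKM22, Section 6] gives the bounds $\Omega(n/k)$ and $O((n/k)\log\log n)$.

**Corollary 6.2.** *With ordinary samples and either COND or COND-EVAL queries to sets of size at most $k$, the optimal cost of a $(1/5,1/3)$-estimator is $\Theta(n/k+\log\log n)$.*

*Proof.* The lower bound combines the $\Omega(n/k)$ bound of [CKM22] with Theorem 1.2.

For the upper bound, run Proposition 5.1 with $\epsilon=1/5$ and $\delta=1/6$. Split each tested set $S$ into $\lceil|S|/k\rceil$ pieces of size at most $k$. The sets in Phase 1 have expected total size at most $\sum_{j\ge0}n2^{-j}=2n$. Abort if their total size exceeds $12n$, which happens with probability at most $1/6$. Phases 2 and 3 make $O(1)$ tests. The total cost is $O(n/k+\log\log n)$. ∎
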